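\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\def\XX{{\bf X}}\def\YY{{\bf Y}}\def\ZZ{{\bf Z}}\def\DD{{\bf D}}
\def\TT{{\bf T}}\def\uu{{\bf u}}
\def\bD{\boldsymbol\Delta}\def\bd{\boldsymbol\delta}\def\bx{\boldsymbol\xi}
\def\fm{{\mathfrak m}}\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}
\def\pp{{\mathbb P}}\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\Rs{{\mathcal R}^{(I)}}\def\Rsat{{\mathcal R}^{\rm sat}}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
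\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\begin{center}
{\Large\sc Symbolic algebras of linear Hilbert--Burch matrices:}\\[3pt]
{\Large\sc the Gorenstein property and the range of finite generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $I$ be the ideal of maximal minors of an $m\times(m-1)$ matrix of linear
forms in $n\geq 3$ variables. Ramos and Simis found generators and equations for
the symbolic Rees algebra of $I$ when $m=n+1$, the matrix is general and the
characteristic is zero. Over any field, and assuming only the condition $(G_n)$,
we prove that their equations define a Gorenstein domain, and we determine exactly
when this domain is the symbolic algebra. This answers their question on the
Cohen--Macaulay property. We then show that $m\leq n+1$ is the precise range in
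which finite generation holds for all mildly singular complex matrices. The
non-Noetherian examples exist for every $n\geq3$ and $m\geq n+2$, and rest on the
recent proof of Nagata's conjecture.
\end{abstract}

\section*{Introduction}

Let $I$ be an unmixed ideal in a polynomial ring $R=k[X_1,\ldots,X_n]$. Its $r$th
symbolic power $I^{(r)}$ is what remains of $I^r$ when the embedded components are
discarded. The symbolic Rees algebra $\Rs=\bigoplus_{r\geq0}I^{(r)}t^r$ need not
be Noetherian, and when it is, its equations and its depth are seldom known.

Here $I$ is the codimension $2$ ideal of maximal minors of an $m\times(m-1)$
matrix $\cL$ of linear forms, and $n\geq3$. Under the condition $(G_n)$, the
ordinary Rees algebra of $I$ was determined by Morey and Ulrich \cite{MU}. The
symbolic algebra was studied by Ramos and Simis \cite{RS}, for general $\cL$ in
characteristic zero. Their main theorem \cite[Theorem 2.23]{RS} treats $m=n+1$.
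It says that
\begin{equation}\label{RSform}
\Rs=R[It,\,D_1t^{n-1},\ldots,D_nt^{n-1},\,Et^{n^2-n-1}],
\end{equation}
where the $D_i$ are the inversion factors of the birational map defined by the
minors and $E$ is one further form, and it lists the relations. They ask whether
this algebra is Cohen--Macaulay, having checked it for $n=3$, and whether $\Rs$ is
finitely generated for $m\geq n+2$ \cite[Remark 2.25]{RS}.

Our main results are Theorem~\ref{structure} and Theorem~\ref{range}.

The first assumes neither generality nor characteristic zero. For every
$(n+1)\times n$ linear matrix satisfying $(G_n)$, the right side of (\ref{RSform})
has the presentation found in \cite{RS} and is Gorenstein. It equals $\Rs$ if and
only if two explicit lists of inequalities hold for heights of ideals of minors,
as they do for a general matrix. The proof specializes a Gorenstein ideal of
Kustin \cite{Ku} and recognizes the last generator as an unprojection in the sense
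of Kustin--Miller \cite{KM} and Papadakis--Reid \cite{PR}. From \cite{RS} we take
the generators and the idea of transposing the Jacobian dual matrix. For a general
complex matrix, the Gorenstein property alone can also be derived from the theory
of Cox rings of varieties of Fano type \cite{GOST}, together with \cite{ST}. That
route does not cover positive characteristic or the arbitrary singularities
allowed here.

The second result shows that the bound $m\leq n+1$ cannot be relaxed. Consider the
complex matrices for which $I$ is radical, its symbolic powers are its saturated
powers, and its blowup has rational singularities. General matrices are among
them. We prove that $\Rs$ is Noetherian throughout this class if and only if
$m\leq n+1$. For $n\geq6$ and $m\geq n+10$ we also obtain non-Noetherian examples
with $R/I$ a normal domain. For $n\geq7$ and $m\geq5n-14$ they even have a smooth
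blowup and Fitting ideals of the generic heights.

The positive half of this statement is a direct application of \cite{BCHM}. The
negative half uses Nagata's conjecture on plane curves, proved in 2026 by OpenAI
\cite{OAI}; see \cite{Ito,Te} for accounts of the proof. For $n=3$ the deduction
is Nagata's own \cite{Na}, and the use of his examples for symbolic algebras goes
back to Roberts \cite{Ro}. Our contribution is the construction for $n\geq4$.
The matrices in that construction are special. We do not decide finite generation
for a very general matrix when $n\geq4$ and $m\geq n+2$.

The first section fixes the conditions on $\cL$ and states the results we quote.
The second section interprets symbolic powers on the blowup, and then treats the
cases $m=n+1$ and $m\geq n+2$ in turn.

\section{Terminology}

\subsection{Symbolic and saturated powers}

Throughout, $k$ is a field, $n\geq3$, $m\geq2$, $R=k[\XX]=k[X_1,\ldots,X_n]$ and
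$\fm=(\XX)$. Bold letters denote row vectors. We fix an $m\times(m-1)$ matrix
$\cL$ of linear forms, with signed maximal minors
$\bD=(\Delta_1,\ldots,\Delta_m)$, and put $I=(\bD)$. The {\em corank} of $\cL$ at
a point $x\in\pp^{n-1}$ is $m-1-{\rm rank}\,\cL(x)$. Thus $I_{m-j}(\cL)$ cuts out
the locus of corank $\geq j$. With $\YY=(Y_1,\ldots,Y_m)$, the {\em Jacobian dual}
of $\cL$ is the $(m-1)\times n$ linear matrix $B=B(\YY)$ defined by
$\YY\cL=\XX B^t$.

\begin{Definition}
We consider the following conditions, the last one only when $m=n+1$.
\begin{itemize}
\item[$(G_n)$] $\hht I_{m-j}(\cL)\geq\min\{j+1,n\}$ for $1\leq j\leq m-1$.
\item[$(G_n^+)$] $(G_n)$ holds, and $\hht I_{m-j}(\cL)\geq\min\{j+2,n\}$ for
$2\leq j\leq m-1$.
\item[$(B_n)$] $\hht I_{n-j}(B)\geq\min\{j+3,n+1\}$ for $1\leq j\leq n-1$.
\end{itemize}
\end{Definition}

A general matrix satisfies all three, in any characteristic. Indeed, at fixed
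points $x$ and $y$, each of $\cL(x)$ and $B(y)$ is a surjective linear function of
the coefficients of $\cL$. Hence for general $\cL$ the heights above take the {\em
generic values} $\min\{j(j+1),n\}$ and $\min\{(j+1)^2,n+1\}$.

Under $(G_n)$, the Hilbert--Burch theorem shows that $I$ is perfect of codimension
$2$ and minimally generated by $\bD$. In particular the $\Delta_j$ are nonzero and
have no common factor. Put
$$\Rsat=\bigoplus_{r\geq0}(I^r:\fm^\infty)t^r=\bigcap_{i=1}^nR[It]_{X_i}\subset\Rs.$$
We use the following form of the ideal transform criterion of Vasconcelos
\cite[Proposition 7.1.4]{Va}.

\begin{Lemma}\label{transform}
Let $C$ be a finitely generated Cohen--Macaulay $R$-algebra of pure dimension
$n+1$. Let $\psi:C\to R[t]$ be an $R$-algebra map inducing isomorphisms
$C_{X_i}\simeq R[It]_{X_i}$ for all $i$. If $\dim C/\fm C\leq n$, then $\psi$
embeds $C$ in $\Rsat$, and the image is $\Rsat$ if and only if
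$\dim C/\fm C\leq n-1$.
\end{Lemma}
\begin{proof}
The kernel and cokernel of $C\to\Rsat$ are $H^0_\fm(C)$ and $H^1_\fm(C)$, and the
grade of $\fm C$ is $n+1-\dim C/\fm C$.
\end{proof}

\subsection{Quoted results}

\begin{Theorem}[Kustin \cite{Ku}]\label{kustin}
Let $\XX,\ZZ$ be rows of $n$ indeterminates and $\mathcal B$ an $n\times n$ matrix
of further indeterminates. Then
$I_1(\mathcal B\XX^t)+I_1(\ZZ\mathcal B)+I_1(\XX^t\ZZ-\adj\mathcal B)$ is a perfect
Gorenstein ideal of grade $2n$ in $k[\XX,\ZZ,\mathcal B]$.
\end{Theorem}

\begin{Theorem}[Nagata's conjecture; \cite{OAI}, {\cite[Theorem 1.2]{Ito}}]\label{nagata}
Over an algebraically closed field of characteristic zero, let
$p_1,\ldots,p_N\in\pp^2$, $N\geq10$, have affine coordinates that are algebraically
independent over $\QQ$. Then every plane curve $\Gamma$, possibly reducible or
nonreduced, satisfies $\sum_i{\rm mult}_{p_i}\Gamma<\sqrt N\deg\Gamma$.
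\end{Theorem}

\begin{Theorem}[{\cite[Corollaries 1.3.2 and 1.4.3]{BCHM}, \cite{HK}}]\label{bchm}
Let $V$ be a complex projective variety with canonical singularities and with
$-K_V$ nef and big. For any line bundles $L_1,\ldots,L_s$ on $V$, the ring
$\bigoplus_{a\in\mathbb N^s}H^0(V,L_1^{a_1}\otimes\cdots\otimes L_s^{a_s})$ is
finitely generated.
\end{Theorem}

We also use the openness of ampleness \cite[4.7.1]{EGA}: for a proper morphism of
Noetherian schemes, a line bundle that is ample on one fiber is relatively ample
over a neighborhood of the corresponding point. No flatness is required.

\section{Ideals of minors of linear matrices}

\subsection{Properties of the blowup}

Let $V\subset\pp^{n-1}\times\pp^{m-1}$ be the scheme defined by $\YY\cL=0$, and let
$\varphi:V\to\pp^{m-1}$ be the second projection. The fiber of $V$ over a point of
$\pp^{n-1}$ of corank $j$ is a $\pp^j$. The following facts are of a standard
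nature.

\begin{Proposition}\label{blowup}
Assume $(G_n)$.
\begin{enumerate}
\item[{\rm (a)}] $(R[\YY]/I_1(\YY\cL))_{X_i}\simeq R[It]_{X_i}$ for all $i$. Hence
$V$ is an integral complete intersection of dimension $n-1$, namely the blowup of
$\pp^{n-1}$ along $I$.
\item[{\rm (b)}] For $r\geq0$ and $p\in\mathbb Z$, the substitution
$\YY\mapsto\bD$ identifies $H^0(V,\cO(p,r))$ with
$[I^r:\fm^\infty]_{p+r(m-1)}$. For $p\geq0$ this space is $[I^r]_{p+r(m-1)}$.
\item[{\rm (c)}] $\Rsat=\Rs$ if and only if $(G_n^+)$ holds.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Every component of $\Spec(R[\YY]/I_1(\YY\cL))_{X_i}$ has dimension at least
$n+1$. The part of corank $0$ is a line bundle over an open subset of $\Spec R$.
The part of corank $j\geq1$ has dimension at most $(n-j-1)+(j+1)=n$. So the scheme
is an irreducible, generically reduced complete intersection, hence integral. Its
coordinate ring maps onto the domain $R[It]_{X_i}$, which has the same dimension.

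(b) Over the complement of $V(I)$, which has codimension $2$, the first projection
is an isomorphism. So restriction embeds $H^0(V,\cO(p,r))$ in $R_{p+r(m-1)}$.

Let $p\geq0$ and $1\leq i\leq m-1$. Then
$H^i(\pp^{n-1}\times\pp^{m-1},\cO(p-i,r-i))=0$. Indeed, the second factor has no
higher cohomology since $r-i>-m$, and the first can contribute only if $i=n-1$ and
$p<0$. By the Koszul resolution of $\cO_V$, every section of $\cO_V(p,r)$ comes
from $k[\XX,\YY]$. This proves the last assertion. For arbitrary $p$, a form $G$
is a regular section if and only if $\fm^lG$ consists of regular sections for
$l\gg0$, that is, if and only if $G\in I^r:\fm^\infty$.

(c) Assume $(G_n^+)$. Then a closed subset of $\pp^{n-1}$ of codimension at least
$3$ has preimage of codimension at least $2$ in $V$. A form $G\in I^{(r)}$ lies
locally in $I^r$ outside such a subset. It therefore defines a section in
codimension one on $V$, which extends because $V$ is Cohen--Macaulay. By (b),
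$G\in I^r:\fm^\infty$.

If $(G_n^+)$ fails, there is a homogeneous prime $P\neq\fm$ with
$\mu(I_P)=\hht P\geq3$. By (a), $I_P$ is of linear type, so its analytic spread is
$\hht P$. Burch's inequality
$\ell(I_P)\leq\hht P-\min_r{\rm depth}\,R_P/I_P^r$ \cite{Bu} shows that $P$ is
associated to some $I^r$. For this $r$ we have $I^r:\fm^\infty\neq I^{(r)}$.
\end{proof}

\subsection{The symbolic algebra: the case $m=n+1$}

In this part $m=n+1$ and $\cL$ satisfies $(G_n)$. We put $e=n^2-n-1$.

\subsubsection{The algebra of the inversion factors}

Following \cite{RS}, define an $(n+1)\times n$ linear matrix $\cL'$ over
$k[\ZZ]=k[Z_1,\ldots,Z_n]$ by $\YY\cL'=\ZZ B$. Its Jacobian dual is $B^t$. Let
$\bd=(\delta_1,\ldots,\delta_{n+1})$ be its signed maximal minors. Let
$\Omega_j\subset\pp^n$ be the zero set of $I_{n-j}(B)$. In dimension estimates the
empty set has dimension $-\infty$.

\begin{Lemma}\label{transpose}
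The matrix $B(\bD)$ has rank $n-1$, and $\dim\Omega_j\leq n-2-j$ for $j\geq1$.
Moreover, $\cL'$ satisfies $(G_n)$.
\end{Lemma}
\begin{proof}
The fiber of $\varphi$ over $y$ is the projectivized kernel of $B(y)$. So it has
dimension at least $j$ exactly when $y\in\Omega_j$. In particular
$\varphi(V)=\Omega_0=\{\det B=0\}$. Since $V$ is irreducible of dimension $n-1$, so
is $\Omega_0$, and $\varphi$ is generically finite. This gives the rank of
$B(\bD)$. It also shows that $\varphi^{-1}(\Omega_j)\neq V$ for $j\geq1$, which
gives the estimate.

Let $V'\subset\pp^{n-1}\times\pp^n$ be defined by $\ZZ B=0$. All its components
have dimension at least $n-1$, and its fibers over $\pp^n$ are linear spaces of the
same dimensions as those of $V$. So the part over $\Omega_1$ has dimension at most
$n-2$, and the rest is homeomorphic to $\Omega_0\setminus\Omega_1$. Hence $V'$ is
irreducible of dimension $n-1$. It maps onto $\pp^{n-1}$, with fiber $\pp^j$ where
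$\cL'$ has corank $j$. For $j\geq1$ that locus must then have dimension at most
$n-2-j$, which is $(G_n)$.
\end{proof}

Condition $(B_n)$ says that $\dim\Omega_j\leq n-3-j$ for all $j\geq1$.
Equivalently, $\varphi$ contracts no divisor.

The kernel of $B(\bD)$ is generated by $\XX^t$. Hence
$$\adj B(\bD)=\XX^t\DD,\qquad \DD\,B(\bD)=0,$$
for a nonzero row $\DD=(D_1,\ldots,D_n)$ of forms of degree $e$. These are the {\em
inversion factors}. The first identity shows that $\varphi$ is birational onto its
image. Let $\DD'\subset k[\ZZ]$ be the inversion factors of $\cL'$. Put
$$\mathcal H=I_1(B\XX^t)+I_1(\ZZ B)+I_1(\XX^t\ZZ-\adj B),\qquad
A=k[\XX,\YY,\ZZ]/\mathcal H.$$

\begin{Proposition}\label{ringA}
The ring $A$ is a Gorenstein domain of dimension $n+1$. There are isomorphisms
$$R[\bD t,\DD t^{n-1}]\simeq A\simeq k[\ZZ][\bd\tau,\DD'\tau^{n-1}],$$
given by $(\YY,\ZZ)\mapsto(\bD t,\DD t^{n-1})$ and
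$(\YY,\XX)\mapsto(\bd\tau,\DD'\tau^{n-1})$, where $\tau$ is a new variable. Under
them, $A_{X_i}=R[It]_{X_i}$ and $A_{Z_i}=k[\ZZ][\bd\tau]_{Z_i}$.
\end{Proposition}
\begin{proof}
The first substitution defines a map $\psi:A\to R[t]$. The relations
$X_iZ_l=(\adj B)_{il}$ show that $(R[\YY]/I_1(\YY\cL))_{X_i}$ maps onto $A_{X_i}$.
By Proposition~\ref{blowup}(a), $\psi$ induces $A_{X_i}\simeq R[It]_{X_i}$.
Transposing $B$ and exchanging $\XX$ with $\ZZ$ preserves $\mathcal H$. So by
Lemma~\ref{transpose} the corresponding statement holds for $A_{Z_i}$.

Thus $A_{X_i}$ and $A_{Z_i}$ are domains of dimension $n+1$, and $\fm A_{Z_i}\neq0$
because $\DD'\neq0$. Also $A/(\XX,\ZZ)=k[\YY]/I_{n-1}(B)$ has dimension at most
$n-2$. It follows that $\dim A=n+1$ and $\dim A/\fm A\leq n$.

By Theorem~\ref{kustin}, the quotient of $k[\XX,\YY,\ZZ,\mathcal B]$ by Kustin's
ideal is Gorenstein of dimension $n^2+n+1$. It is positively graded, with
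$\mathcal B,\YY$ in degree $2$ and $\XX,\ZZ$ in degree $n-1$. The ring $A$ is its
quotient by the $n^2$ entries of $\mathcal B-B$. By the dimension count these form
a regular sequence, so $A$ is Gorenstein. Now $\psi$ is injective by
Lemma~\ref{transform}, and the second isomorphism follows by symmetry.
\end{proof}

\subsubsection{The last generator}

Regard $A$ as a subring of $k[\ZZ][\tau]$, graded by the degree in $\tau$. Then
$\ZZ,\YY,\XX$ have degrees $0,1,n-1$, and $A_0=k[\ZZ]$. The ideal
$\fp=(\XX,\YY)A=A_+$ is a prime of height one, with $A/\fp=k[\ZZ]$. Colons are
taken in the field of fractions of $A$.

\begin{Lemma}\label{inverse}
With $w=\tau^{-1}$, one has $A:\fp=A+Aw$.
\end{Lemma}
\begin{proof}
Since $A$ is Gorenstein, $(A:\fp)/A\simeq\Ext^1_A(A/\fp,A)$ is a canonical module
of $k[\ZZ]$, hence free of rank one. The module $A:\fp$ is a graded submodule of
$k(\ZZ)[\tau,\tau^{-1}]$. The graded pieces of $(A:\fp)/A$ are $k[\ZZ]$-modules, so
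only one of them is nonzero.

By Proposition~\ref{ringA}, $\fp A_{Z_i}$ is generated by $\bd\tau$. Therefore
$w\in(A:\fp)_{Z_i}$ for every $i$, and the nonzero piece has degree $-1$. So
$A:\fp=A\oplus k[\ZZ]w_0$ for some $w_0$ of degree $-1$. Moreover $w=gw_0$ with
$g\in\bigcap_ik[\ZZ]_{Z_i}=k[\ZZ]$. Now $\delta_j=g\cdot Y_jw_0$ and
$Y_jw_0\in A_0$. The $\delta_j$ have no common factor, so $g$ is a nonzero
constant.
\end{proof}

In particular $X_iw=D_i'\tau^{n-2}$ lies in $A_{n-2}$, which is spanned by
monomials in $\YY$ and $\ZZ$. Hence there are forms $Q_i(\YY,\ZZ)$ of bidegree
$(n-2,n-1)$ with
$$Q_i(\bd,\ZZ)=D_i'\qquad(1\leq i\leq n).$$
Fix any such forms. In $A$ we have $X_iw=Q_i$ and $Y_jw=\delta_j$. Under the
embedding $A\subset R[t]$, the second relation reads
$$w=Et^e,\qquad\text{where}\quad E\Delta_j=\delta_j(\DD)\quad(1\leq j\leq n+1).$$
The $\Delta_j$ have no common factor, so $E$ is a form in $R$. Its degree is
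$n(e-1)$.

\subsubsection{The structure theorem}

\begin{Theorem}\label{structure}
Let $k$ be any field, $n\geq3$, and $\cL$ an $(n+1)\times n$ linear matrix
satisfying $(G_n)$. Put $C=R[It,D_1t^{n-1},\ldots,D_nt^{n-1},Et^e]$.
\begin{enumerate}
\item[{\rm (a)}] The kernel of the map $R[\YY,\ZZ,W]\to C$ given by
$(\YY,\ZZ,W)\mapsto(\bD t,\DD t^{n-1},Et^e)$ is generated by the entries of
$$B\XX^t,\qquad \ZZ B,\qquad \XX^t\ZZ-\adj B,$$
together with $Y_jW-\delta_j$ $(1\leq j\leq n+1)$ and $X_iW-Q_i$
$(1\leq i\leq n)$.
\item[{\rm (b)}] $C$ is a Gorenstein domain.
\item[{\rm (c)}] $C\subset\Rsat$, with equality if and only if $(B_n)$ holds.
\item[{\rm (d)}] $C=\Rs$ if and only if $(G_n^+)$ and $(B_n)$ both hold.
\end{enumerate}
In particular, the symbolic algebra of a general $(n+1)\times n$ linear matrix is
Gorenstein in every characteristic.
\end{Theorem}
\begin{proof}
Let $C'$ be the ring defined by the equations in (a), so that
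$$C'=A[W]/(W-w)\fp A[W].$$
We now grade $A\subset R[t]$ by the degree in $R$, and give $W$ degree $n(e-1)$.
Then $A$ and $C'$ are positively graded over $k$.

We first show that $C'$ is Gorenstein of dimension $n+1$. This is the unprojection
theorem of \cite{KM,PR}, whose short proof we recall. Suppose $Wf=(W-w)g$ with
$f\in A[W]$ and $g\in\fp A[W]$. Then $g(0)=0$, so $f\in(W-w)\fp A[W]$. Thus $W$ is
regular on $C'$, and $C'/WC'=A/\fq$ with $\fq=w\fp$. Since $A/\fp$ is
Cohen--Macaulay of dimension $n$, the $A$-module $\fq\simeq\fp$ is maximal
Cohen--Macaulay. Hence $A/\fq$ is Cohen--Macaulay of dimension $n$. By
Lemma~\ref{inverse}, its canonical module is
$$\Ext^1_A(A/\fq,A)\simeq(A:\fq)/A=(Aw^{-1}+A)/A,$$
which is cyclic. So $A/\fq$ is Gorenstein, and so is $C'$.

Inverting an element of $\fp$ turns the new relations into $W=w$. Hence
$C'_{X_i}=A_{X_i}=R[It]_{X_i}$ and $C'_{Y_j}=A_{Y_j}$.

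Next we compute $\dim C'/\fm C'$. The locus $\XX=\YY=0$ is defined by
$\bd(\ZZ)=0$, with $W$ arbitrary, so it has dimension $n-1$. The locus $\XX=0$,
$\YY\neq0$ can be computed in $\Spec A$, where it is
$$\{(y,z):\ y\neq0,\ \adj B(y)=0,\ zB(y)=0\}.$$
Over the cone on $\Omega_j\setminus\Omega_{j+1}$, for $j\geq1$, its fibers are
vector spaces of dimension $j+1$. Therefore
$$\dim C'/\fm C'=\max\Bigl\{n-1,\ \max_{j\geq1}\,(\dim\Omega_j+j+2)\Bigr\}.$$
By Lemma~\ref{transpose} this is at most $n$. It is at most $n-1$ exactly when
$(B_n)$ holds. Lemma~\ref{transform} now gives $C'\simeq C$, and with it (a), (b)
and (c). Since $C\subset\Rsat\subset\Rs$, part (d) follows from (c) and
Proposition~\ref{blowup}(c).
\end{proof}

For general $3\times2$ matrices in three variables, the annihilator of
$I^{(r)}/I^r$ was conjectured by Eisenbud and Mazur \cite{EM} and determined in
\cite{RS}. Here is the counterpart for $m=n+1$.

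\begin{Corollary}
Assume $(G_n^+)$ and $(B_n)$. For $r\geq1$, the initial degree of $I^{(r)}$ is
$nr-\lfloor nr/e\rfloor$, and $I^r:I^{(r)}=\fm^{\lfloor nr/e\rfloor}$.
\end{Corollary}
\begin{proof}
Call $nr-\deg G$ the defect of $Gt^r$. The generators $X_i$, $\Delta_jt$,
$D_it^{n-1}$, $Et^e$ have defects $-1,0,1,n$. Since $1/(n-1)\leq n/e$, every form
in $I^{(r)}$ has defect at most $nr/e$.

Write $r=be+r'$ with $0\leq r'<e$, and put $a=\lfloor nr'/e\rfloor<n$. The
inequality $ae\leq nr'$ reads $a(n-1)-a/n\leq r'$, so $a(n-1)\leq r'$. The nonzero
form $E^bD_1^a\Delta_1^{r'-a(n-1)}\in I^{(r)}$ has defect
$nb+a=\lfloor nr/e\rfloor$. This gives the initial degree. By
Proposition~\ref{blowup}, $I^r$ is the part of $I^{(r)}$ of degree at least $nr$,
which gives the colon ideal.
\end{proof}

When $I$ is prime, the symbolic algebra can also be described if $(B_n)$ fails.

\begin{Proposition}\label{prime}
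Let $k$ be perfect, $m=n+1$, and suppose that $I$ is prime and $(G_n^+)$ holds. If
$(B_n)$ fails, then $\Rs=R[It,Ft^r]$ for one irreducible form $F$ and some $r$.
Hence $\Rs$ is Noetherian whether or not $(B_n)$ holds.
\end{Proposition}
\begin{proof}
By $(G_n^+)$, there is only one prime divisor of $V$ over $V(I)$, the one obtained
by blowing up the maximal ideal of the regular local ring $R_I$. So $V$ is regular
in codimension one, hence normal. This divisor has class $\cO(n,-1)$. Every other
prime divisor is the strict transform of an irreducible hypersurface $F=0$, and has
class $\cO(\deg F-nr,r)$, where $r$ is the order of $F$ in $R_I$.

Since $(B_n)$ fails, $\varphi$ contracts a prime divisor $\Sigma$, of class
$\cO(p,r)$ say. Suppose $p\geq0$. Then $\cO(p,r+l)$ is globally generated for
$l\gg0$, so $\varphi^*\cO(l)$ has a rational section with polar divisor exactly
$\Sigma$. But this section is regular in codimension one on the normalization of
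$\varphi(V)$, hence regular. This contradiction shows that $p<0$. So $\Sigma$ comes
from an irreducible form $F$ of order $r$, with $\deg F<nr$.

The generic fiber of $\Sigma\to\varphi(\Sigma)$ is a linear space of positive
dimension. Thus every section of $\cO(p',s)$ with $p'<0$ vanishes on $\Sigma$. In
other words, $F$ divides every form $G\in I^{(s)}$ with $\deg G<ns$.

As $k$ is perfect, $F$ has a nonzero partial derivative. It lies in $I^{(r-1)}$ and
is not divisible by $F$, so $\deg F>n(r-1)$. Hence a nonzero $G$ as above has
$s\geq r$, and $Gt^s=Ft^r\cdot G't^{s-r}$ with $G'\in I^{(s-r)}$. The forms in
$I^{(s)}$ of degree at least $ns$ lie in $I^s$. Induction on $s$ finishes the
proof.
\end{proof}

\subsection{The symbolic algebra: the case $m\geq n+2$}

We now take $k=\CC$. We shall arrange for $\varphi$ to contract planes, in such a
way that the initial forms of sections along those planes are governed by
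Theorem~\ref{nagata}. The construction depends on integers $\rho,q,d$ satisfying
\begin{equation}\label{data}
\text{either}\quad \rho=1,\ \ q=d\geq4,\qquad\text{or}\quad
\rho\geq3,\ \ q=4,\ \ d\geq4\rho.
\end{equation}
The first alternative gives examples for all $m\geq n+2$. The second gives prime
ones.

\subsubsection{Preliminaries in three variables}

Put $\sigma(q)=q-\sqrt{\binom{q+1}{2}}$. This is positive and increasing for
$q\geq4$. For a matrix $\cM$ of linear forms in $\TT=(T_0,T_1,T_2)$ with $l$ rows,
let $S(\cM)\subset\pp^2\times\pp^{l-1}$ be defined by $\uu\cM=0$, where $\uu$ is
the row of coordinates of $\pp^{l-1}$.

\begin{Lemma}\label{plane}
Assume {\rm (\ref{data})}. Over a field of characteristic zero, let
$$\cM=\begin{pmatrix}\cM_1&0\\ \ast&\ast\end{pmatrix}$$
be a $(d+\rho)\times d$ matrix of linear forms in $\TT$, with $\cM_1$ of size
$(q+1)\times q$; thus $\cM=\cM_1$ if $\rho=1$. Suppose the coefficients outside the
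zero block are algebraically independent over $\QQ$. Let $a>0$ and $b\geq0$ be
integers.
\begin{enumerate}
\item[{\rm (i)}] $S(\cM_1)$ is a smooth irreducible surface. If $\cO(-a,b)$ has a
nonzero section on it, then $a<\sigma(q)b$.
\item[{\rm (ii)}] If $a<\sigma(q)b$, then $\cO(-a,b)$ is ample on $S(\cM)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume that the field is algebraically closed.

(i) Put $N=\binom{q+1}{2}\geq10$. A general set of $N$ points lies on no curve of
degree $q-1$, so its ideal has a linear $(q+1)\times q$ Hilbert--Burch matrix. The
rational map from matrices to sets of $N$ points is therefore dominant, and $\cM_1$
defines $N$ points as in Theorem~\ref{nagata}. By Proposition~\ref{blowup}(a),
$S(\cM_1)$ is their blowup. If $H$ is the class of a line and $E_i$ are the
exceptional curves, then
$$\cO(-a,b)=(bq-a)H-b\sum E_i.$$
For $b=0$ there is no nonzero section. For $b>0$, a nonzero section forces
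$bq-a>b\sqrt N$. This proves (i). Theorem~\ref{nagata} also shows that the real
class $\cO(-\sigma(q),1)=\sqrt N H-\sum E_i$ is nef.

(ii) By openness of ampleness, it is enough to prove the assertion for one
specialization $\cM_0$ of $\cM$. Write $d=q_1+\cdots+q_\rho$ with $q_1=q$ and all
$q_i\geq q$. Let $\cM_0$ be block diagonal, with blocks $\mathcal N_i$ of size
$(q_i+1)\times q_i$ having algebraically independent coefficients. The class
$\lambda=\cO(-\sigma(q),1)$ is nef on each $S(\mathcal N_i)$, because
$\sigma(q)\leq\sigma(q_i)$.

The torus $\mathbb G_m^\rho$ acts on $S(\cM_0)$ by scaling the $\rho$ groups of
variables in $\uu$. Its fixed locus is the union of the $S(\mathcal N_i)$. By
Borel's fixed point theorem applied to the Chow variety, every curve is numerically
equivalent to a sum of invariant irreducible curves. Such a curve lies either in
some $S(\mathcal N_i)$ or in a fiber over $\pp^2$. In both cases $\lambda$ has
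nonnegative degree on it, so $\lambda$ is nef on $S(\cM_0)$. Finally, $\cO(-a,b)$
is a positive combination of $\lambda$ and the ample class $\cO(1,1)$.
\end{proof}

\subsubsection{Matrices with contracted planes}

Let $n\geq4$ and $d=m-n+2$. Assume (\ref{data}) and $\rho\leq n-3$. Put
$h=n-2-\rho\geq1$, so that $m=h+d+\rho$. Define
$\Sigma\subset\pp^{n-1}\times\pp^{m-1}$ by
$$X_i=0\ \ (i>h+2),\qquad Y_j=0\ \ (j>h),\qquad X_iY_j=X_jY_i\ \ (i<j\leq h).$$
It is a $\pp^2$-bundle over the linear space $\Lambda=\{Y_j=0:j>h\}$, so it is
smooth of dimension $n-1-\rho$. Put
$$\uu=(Y_j)_{j>h},\qquad \uu'=(Y_j)_{j>h+q+1}.$$
These rows have $d+\rho$ and $d-q+\rho-1$ entries. Consider the spaces of bilinear
forms
\begin{align*}
U&=\langle X_iY_j:\ i>h+2\text{ or }j>h\rangle
   +\langle X_iY_j-X_jY_i:\ i<j\leq h\rangle,\\
U'&=\langle X_iY_j:\ j>h+q+1\rangle\subset U.
\end{align*}
The space $U$ generates the twisted ideal sheaf $\mathcal I_\Sigma(1,1)$.

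Define $\cL$ by $\YY\cL=(f_1,\ldots,f_{m-1})$, where the first $n-3+q$ forms are
taken in $U$ and the last $d-q$ in $U'$. We call these the first and the second
group. All their coefficients in the displayed bases are chosen algebraically
independent over $\QQ$. When $\rho=1$, both $\uu'$ and the second group are empty.

\begin{Proposition}\label{family}
This matrix has the following properties.
\begin{enumerate}
\item[{\rm (i)}] It satisfies $(G_n^+)$. If $\rho=n-3\geq3$, every ideal
$I_{m-j}(\cL)$ has the generic height.
\item[{\rm (ii)}] If $\rho=1$, then $I$ is radical. If $\rho\geq3$, then $R/I$ is a
normal domain. If $\rho=n-3\geq4$, then $V$ is smooth.
\item[{\rm (iii)}] If $\rho=1$, then $V$ has rational singularities.
\end{enumerate}
\end{Proposition}
\begin{proof}
Each locus below is a geometric generic fiber of a universal locus defined over
$\QQ$. So its codimension can be bounded by fixing a point and counting conditions
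on the coefficients.

(i) Evaluation at $x\in\pp^{n-1}$ maps $U$ onto a space $U_x$ of linear forms in
$\YY$, of dimension $m-c$ say. There are three strata, of codimension $\kappa$:
$$\begin{array}{l|c|c}
 &\kappa&c\\ \hline
x_i\neq0\text{ for some }i>h+2&0&0\\
x_i=0\text{ for }i>h+2,\quad (x_1,\ldots,x_h)\neq0&\rho&1\\
x_i=0\text{ for }i>h+2,\quad (x_1,\ldots,x_h)=0&h+\rho&h
\end{array}$$
Suppose that $\cL(x)$ has corank $j\geq1$, and that the columns of the second group
satisfy exactly $j_1$ independent relations. Put $j_2=j-j_1$. Modulo the span of
the second group, the first group defines a map into a quotient of $U_x$. This map
has kernel of dimension $j_2$ and cokernel of dimension $j+1-c\geq0$. So the locus
with these invariants has codimension at least
$$\gamma=\kappa+j_1(j_1+\rho-1)+j_2(j+1-c).$$
If $j_1>0$ then $\rho\geq3$, so the middle term is always at least $3j_1$.

On the first stratum $\gamma\geq2j$. On the second, $\gamma\geq2$ if $j=1$, and
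$\gamma\geq2j+1$ if $j\geq2$. On the third, either $j=h-1$ and
$\gamma\geq h+1=j+2$, or $j\geq h$ and $\gamma\geq h+1+j\geq j+2$. This proves
$(G_n^+)$.

Now let $\rho=n-3\geq3$, so that $h=1$, and let $j\geq2$. If $\kappa>0$, then
$\gamma\geq\rho+2j\geq n$. If $\kappa=0$ and $j_1>0$, then
$\gamma\geq\rho j_1+3j_2\geq n$. In the remaining case $\gamma=j(j+1)$. So all the
heights are generic.

(ii) We bound the codimension of $\Sing V$ in $V$. At a point with $\uu'=0$, the
differentials of the second group are independent unless $j_1>0$, which is a
condition of codimension $\rho$.

Away from $\Sigma$ the system $U$ has no base points, and away from $\uu'=0$
neither does $U'$. By Bertini's theorem, $V\setminus\Sigma$ is smooth if $\rho=1$.
If $\rho\geq3$, it can be singular only where $\uu'=0$ and $j_1>0$. This locus has
codimension at least $(\rho-1)+\rho$ in $V$.

At a point of $\Sigma$, the differentials of the first group vary freely in the
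conormal space of $\Sigma$, which has dimension $m-1+\rho$. If $j_1=0$, linear
dependence of all $m-1$ differentials is therefore a condition of codimension
$\rho+1$. Since $\Sigma$ has codimension $\rho$ in $V$, we obtain
$${\rm codim}_V\Sing V\geq3\ \text{ if }\rho=1,\qquad
{\rm codim}_V\Sing V\geq2\rho-1\ \text{ if }\rho\geq3.$$
In particular $V$ is smooth if $\rho=n-3\geq4$, since then $2\rho-1>n-1$.

Near a point $x$ of corank $1$, the ideal $I$ has two generators $g_0,g_1$, and $V$
is the hypersurface $s_0g_0+s_1g_1=0$, with $(s_0:s_1)\in\pp^1$. If $V$ is smooth
along the fiber over $x$, then $dg_0,dg_1$ are independent at $x$, so the scheme
$V(I)$ is smooth there. The locus of corank at least $2$ has codimension at least
$4$. Hence $\Sing V(I)$ has codimension at least $3$ in $\pp^{n-1}$ if $\rho=1$,
and at least $4$ if $\rho\geq3$. As $R/I$ is Cohen--Macaulay, it is reduced in the
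first case. In the second it is normal, and a domain because it is graded.

(iii) Let $\mathcal V\subset U^{m-1}\times\pp^{n-1}\times\pp^{m-1}$ be the
universal family. It is smooth away from $\Sigma$. Near a point of $\Sigma$, which
has codimension $m$ in the product, choose ${\bf g}=(g_1,\ldots,g_m)$ in $U$
generating the ideal of $\Sigma$. Extend $\bf g$ to a basis of $U$ and express the
other basis elements locally in terms of $\bf g$. The equations of $\mathcal V$
become ${\bf g}\zeta=0$. Here $\zeta$ is an $m\times(m-1)$ matrix, whose $(i,l)$
entry is the coefficient of $g_i$ in $f_l$ plus terms involving only the
coefficients of the other basis elements.

The map $({\bf g},\zeta)$ to $\mathbb A^m\times\mathbb A^{m(m-1)}$ is therefore
smooth. So $\mathcal V$ is locally smooth over the scheme ${\bf g}\zeta=0$. The
latter is integral, by the count used in Proposition~\ref{blowup}(a). It is a
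variety of complexes, and these have rational singularities by Kempf \cite{Ke}.
Hence so do $\mathcal V$ and its geometric generic fiber $V$.
\end{proof}

\begin{Proposition}\label{infinite}
For this matrix, $\Rs$ is not Noetherian.
\end{Proposition}
\begin{proof}
By Propositions~\ref{blowup} and \ref{family}(i), we have
$\Rs=\bigoplus_{p\in\mathbb Z,\,r\geq0}H^0(V,\cO(p,r))$.

\smallskip
{\sc Step 1. Local equations.} Set $Y_1=1$. The local ring of $\pp^{m-1}$ at the
generic point of $\Lambda$ is $O=K[\uu]_{(\uu)}$, where $K=\CC(Y_2,\ldots,Y_h)$.
Let $\fn$ be its maximal ideal and $V_O=V\times_{\pp^{m-1}}\Spec O$. On
$\pp^{n-1}_O$ use the coordinates
$$\TT=(X_1,X_{h+1},X_{h+2}),\qquad
\bx=(X_2-Y_2X_1,\ldots,X_h-Y_hX_1,\,X_{h+3},\ldots,X_n).$$
The basis elements of $U$ that do not involve $\uu$ have the same $K$-span as the
$n-3$ entries of $\bx$, and include those entries up to sign. Thus
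$$(f_1,\ldots,f_{m-1})=\bx P+\uu\,\cL_1(\TT,\bx),$$
where $\cL_1$ consists of the last $d+\rho$ rows of $\cL$. The entries of $P$ lie
in the field $K_0$ generated over $\QQ$ by $Y_2,\ldots,Y_h$ and the coefficients of
the first $h$ rows of $\cL$. The first $n-3$ columns of $P$ are independent, and
the last $d-q$ are zero.

By column operations over $K_0$ within the first group, we may assume
$P=({\rm Id}\ \ 0)$. The coefficients of $\cL_1$ outside its zero block remain
algebraically independent over $K_0$, since they have undergone an invertible
$K_0$-linear change.

The first $n-3$ equations now express $\bx$ as linear forms in $\TT$ with
coefficients in $\fn$. Substituting in the others, we find that
$V_O\subset\pp^2_O$ is defined by linear forms $g_1,\ldots,g_d\in O[\TT]$ with
\begin{equation}\label{normalform}
(g_1,\ldots,g_d)\equiv\uu\cM\pmod{\fn^2},\qquad g_{q+1},\ldots,g_d\in(\uu').
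\end{equation}
Here $\cM$ consists of the last $d$ columns of $\cL_1(\TT,0)$, and it satisfies the
hypothesis of Lemma~\ref{plane}.

\smallskip
{\sc Step 2. A valuation.} Let $\mathcal T$ be the blowup of $\Spec O/(\uu')$ at
its closed point, and let $\varepsilon$ denote a local generator of
$\fn\cO_{\mathcal T}$. Define $V_1\subset\pp^2\times\mathcal T$ by the equations
$g_i/\varepsilon=0$ for $i\leq q$. By (\ref{normalform}), $V_1$ maps to $V_O$.

The $q+1$ equations $\varepsilon,g_1/\varepsilon,\ldots,g_q/\varepsilon$ cut out
the smooth surface $S_1=S(\cM_1)$, which has codimension $q+1$ in the regular
scheme $\pp^2\times\mathcal T$. Hence $V_1$ is regular along $S_1$, and $S_1$ is a
prime Cartier divisor on it. Its ideal is $\fn\cO_{V_1}$ and its conormal bundle is
$\cO_{S_1}(0,1)$.

For a section $g$ of $\cO(-a)$ on $V_O$, let $v(g)\in\mathbb N\cup\{\infty\}$ be the
order of its pullback along $S_1$. Since we have set $Y_1=1$, this applies to
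sections of $\cO_V(-a,r)$ as well. If $v(g)=b$ is finite, the leading term of $g$
is a nonzero section of $\cO_{S_1}(-a,b)$. By Lemma~\ref{plane}(i),
\begin{equation}\label{strict}
a<\sigma(q)\,v(g)\qquad\text{whenever }a>0.
\end{equation}

\smallskip
{\sc Step 3. The constant in (\ref{strict}) is optimal.} Let $a,b$ be integers with
$0<a<\sigma(q)b$. Let $\widetilde V$ be the blowup of $V_O$ along $\fn\cO_{V_O}$.
By (\ref{normalform}), its closed fiber over $\Spec O$ is a closed subscheme of
$S(\cM)$. On that fiber the line bundle
$\mathcal A=\fn^b\cO_{\widetilde V}\otimes\cO(-a)$ restricts to $\cO(-a,b)$. By
Lemma~\ref{plane}(ii) and openness of ampleness, $\mathcal A$ is ample.

So for $l\gg0$ the bundle $\mathcal A^l$ is globally generated. Also, as for any
blowup, the direct image of $\fn^{lb}\cO_{\widetilde V}$ is $\fn^{lb}\cO_{V_O}$ for
$l\gg0$. Thus sections of $\mathcal A^l$ come from $H^0(V_O,\cO(-la))$. The map
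$V_1\to V_O$ factors through $\widetilde V$, because $\fn\cO_{V_1}$ is invertible.
It follows that some element of $H^0(V_O,\cO(-la))$ has value exactly $lb$.

This module is a stalk of the coherent sheaf $\varphi_*\cO_V(-la,0)$. It is
therefore generated over $O$ by $H^0(V,\cO(-la,r))$ for $r\gg0$. Consequently,
\begin{equation}\label{approx}
\text{some }g\in H^0(V,\cO(-la,r))\text{ has }v(g)\leq lb.
\end{equation}

\smallskip
{\sc Step 4. Conclusion.} Suppose $\Rs$ is Noetherian. Then it is generated over
$\CC$ by finitely many sections $G_i$ of bundles $\cO(-a_i,r_i)$. By
(\ref{strict}), there is a real number $s$ with $0<s<\sigma(q)$ and
$a_i\leq s\,v(G_i)$ for all $i$. Since $v$ is a valuation, $a\leq s\,v(g)$ for
every section $g$ of every $\cO(-a,r)$. Choose $a,b$ with $s<a/b<\sigma(q)$. Then
(\ref{approx}) gives $la\leq slb$, a contradiction.
\end{proof}

\subsubsection{The range of finite generation}

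Let $\mathcal C(m,n)$ be the class of complex $m\times(m-1)$ linear matrices in $n$
variables such that $(G_n^+)$ holds, $I$ is radical and $V$ has rational
singularities. By Bertini's theorem it contains the general matrix.

\begin{Theorem}\label{range}
Let $n\geq3$ and $m\geq2$.
\begin{enumerate}
\item[{\rm (a)}] The algebra $\Rs$ is Noetherian for every matrix in
$\mathcal C(m,n)$ if and only if $m\leq n+1$.
\item[{\rm (b)}] If $n\geq6$ and $m\geq n+10$, there is a complex linear matrix
satisfying $(G_n^+)$ for which $R/I$ is a normal domain and $\Rs$ is not
Noetherian.
\item[{\rm (c)}] If $n\geq7$ and $m\geq5n-14$, the matrix in {\rm (b)} can be chosen
so that $V$ is smooth and every $I_{m-j}(\cL)$ has the generic height.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Let $m\leq n+1$. The variety $V$ is Gorenstein with rational singularities, so
its singularities are canonical. By adjunction, $\omega_V^{-1}=\cO(n-m+1,1)$. This
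is ample if $m\leq n$. If $m=n+1$ it is nef and big, because $\varphi$ is
birational onto its image. Apply Theorem~\ref{bchm} to $\cO(1,0)$, $\cO(-1,0)$ and
$\cO(0,1)$. By Proposition~\ref{blowup}, the resulting ring maps onto $\Rs$.

Let $m\geq n+2$. For $n\geq4$, apply Propositions~\ref{family} and \ref{infinite}
with $\rho=1$. For $n=3$, take a matrix with algebraically independent
coefficients. As in Lemma~\ref{plane}, $I$ defines $N=\binom m2\geq10$ points to
which Theorem~\ref{nagata} applies, and Nagata's argument goes as follows. Every
nonzero form in $I^{(r)}$, $r\geq1$, has degree greater than $r\sqrt N$. Finite
generation would improve this bound to $r\theta$ for a fixed $\theta>\sqrt N$. But
$I^{(r)}$ contains a nonzero form of degree $l$ as soon as
$\binom{l+2}{2}>N\binom{r+1}{2}$, which contradicts the improved bound for large
$r$.

(b), (c) Apply Propositions~\ref{family} and \ref{infinite} with $\rho=3$ and
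$\rho=n-3$ respectively. The inequality $d\geq4\rho$ reads $m\geq n+10$ in the
first case and $m\geq5n-14$ in the second.
\end{proof}

Two problems are left open by these results.

\begin{Question}
(1) Let $n\geq4$ and $m\geq n+2$. Is $\Rs$ non-Noetherian for a very general
matrix? By Theorem~\ref{range}(c), generic heights of the Fitting ideals, normality
of $R/I$ and smoothness of the blowup do not together imply finite generation.

(2) Let $m=n+1$. Does $(G_n^+)$ alone imply that $\Rs$ is Noetherian? We have shown
that it does if $(B_n)$ holds, if $I$ is prime and $k$ is perfect, or if $k=\CC$
and $V$ has rational singularities.
\end{Question}

\end{document}
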